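\documentclass[aps,preprint]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\def\n{{\rm n}}
\def\p{{\rm p}}
\def\s{{\rm s}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\ld}{\lambda_{\rm d}}
\newcommand{\lv}{\lambda_{\rm v}}

\begin{document}

\title{Nonlinear superfluid dynamics across a critical surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a relativistic neutron star core in which superfluid and normal regions meet at a critical surface. For linear waves in uniform matter at rest, the minimal finite temperature two-fluid model is known to reduce to a single fluid at the transition. We show that the nonlinear equations fail to be hyperbolic next to a critical surface that carries a small counterflow. We then prove that the linear theory is nevertheless correct. For a mean-field transition in a static spacetime, every bounded weak solution that obeys the second law, and starts from a piecewise smooth linear oscillation of amplitude $A$, follows that oscillation with an $L^2$ error $O(A^{4/3})$. The error is $O(A^{3/2})$, which is optimal, if the condensate stays within a distance $O(A)$ of its equilibrium domain. In a spherical star the convergence extends to all finite energy data, and this fixes the junction conditions. With diffusivity $\ld$ and viscosity $\lv$, the fraction of the oscillation energy dissipated in a given time is at most of order $A^{2/3}+\ld^{1/2}+\lv$. In particular, the critical surface has no viscous Ekman layer. The estimates are a priori: we do not prove that the weak solutions exist.
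\end{abstract}

\maketitle

\section{Introduction}

The neutrons in the core of a neutron star pair at a critical temperature that varies strongly with density. As the star cools, superfluidity therefore appears in a ball or a shell, separated from normal matter by a critical surface. On this surface the superfluid density vanishes, and so does the largest counterflow that the condensate can sustain. A global oscillation of the star has to pass through such surfaces.

Andersson, Kr\"uger, Comer and Samuelsson \cite{AKCS} constructed a covariant two-fluid model for this situation, using Carter's variational framework \cite{livrev}. They found that the neutron effective mass diverges at the critical temperature. For linear waves in uniform matter at rest in flat spacetime, they showed that this removes second sound and leaves the wave equation of a single fluid. They also asked whether the transition region, although thin, might be as important as the viscous (Ekman) layer at the base of the crust \cite{BU}.

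The linear oscillations of stars with critical surfaces have been computed in detail \cite{GA,KG,CG,GKGC}, with junction conditions obtained from the continuity of the linearised fluxes. There is, however, a reason to question these calculations. Gusakov and Kantor \cite{GK} (see also \cite{Leinson}) pointed out that the counterflow in a computed mode can exceed the value at which pairing is destroyed. Since that value tends to zero at the critical surface, the difficulty persists at arbitrarily small amplitude. Recent work on the foundations of the theory does not remove it. The stability and causality conditions of \cite{Gav22} concern linear perturbations. Feng, Most and Gavassino \cite{FMG} have obtained nonlinear conditions for causality and strong hyperbolicity, but the entrainment coefficients in their thermal model keep their cold values. Gavassino and Soloviev \cite{GS} resolve the critical surface with a dynamical order parameter, and study stationary configurations and their stability. To our knowledge, it has not been shown that the linear theory approximates the nonlinear dynamics when a critical surface is present.

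This is the problem we address. In Section~III we show that the ideal equations have complex characteristic speeds next to a critical surface with counterflow. The mechanism is the familiar depairing instability \cite{Bardeen,GS}, and complex sound speeds at large superflow have been found in specific models \cite{Schmitt,Arean}. Here it means that the linear theory cannot be justified by appealing to a well-posed nonlinear problem. In Sections~IV--VI we justify it from the conservation laws and the second law instead. The main result is the error bound \eqref{main}, which requires no knowledge of the shape or motion of the actual phase boundary. Section~VII discusses its sharpness and consequences.

We use the relative entropy method of Dafermos and DiPerna \cite{Dafermos,DiPerna}. The idea of separating states near equilibrium from the rest is borrowed from work on acoustic and low Mach number limits \cite{BGL,FN,BF}. The standard arguments need a uniformly convex energy, twice differentiable fluxes and a Lipschitz comparison solution. All three fail at a critical surface, and the new part of the analysis consists in dealing with this.

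The spacetime is taken to be static and fixed (the Cowling approximation), with signature $+2$ and the speed of light set to unity. Spacetime indices are $a,b$, while n, p, e and s label neutrons, protons, electrons and entropy. A dot denotes contraction over spatial indices or constituent labels, as appropriate. In the estimates all quantities are measured in fixed reference units, and $\|\cdot\|$ is the spatial $L^2$ norm.

\section{The two-fluid model near the transition}

In the model of \cite{AKCS} the protons, electrons and entropy share a four velocity $u^a$, and we measure all densities in this frame. The neutron momentum and flux are
\be
\mu^\n_a=\mu u_a+w_a\ ,\qquad n_\n^a=n_\n u^a+Yw^a\ ,\qquad u^aw_a=0\ .
\ee
Here $Y=1/\mathcal B^\n$, where $\mathcal B^\n$ is the coefficient that diverges at the transition. These are the variables of \cite{Son,GA}. We collect the potentials and densities in triples,
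\be
z=(T,\ \mu_\p+\mu_{\rm e},\ \mu)\ ,\qquad N=(s,\ n_\p,\ n_\n)\ ,
\ee
and write $e_\s=(1,0,0)$, $e_\n=(0,0,1)$ and $\xi=w^aw_a/2$. Without any expansion in the counterflow, the pressure and the stress-energy tensor satisfy
\be
dP=N\cdot dz-Yd\xi\ ,\qquad h\equiv P+\rho=z\cdot N\ ,
\ee
\be
T^{ab}=hu^au^b+Pg^{ab}+\mu Y(u^aw^b+w^au^b)+Yw^aw^b\ .
\ee

We describe a continuous transition of mean-field type by
\be
P(z,\xi)=\bar P(z)+\tfrac12\psi^2\ ,\qquad \psi=\max\{\tau(z,\xi),0\}\ ,
\label{eos}
\ee
where $\bar P$ is the pressure of the normal phase. In the superfluid phase, $\tau>0$, this simply defines $\tau^2/2$ as the condensation pressure. With $\kappa=-\partial\tau/\partial\xi$, and a subscript $z$ denoting a derivative, we have
\be
N=\bar P_z+\psi\tau_z\ ,\qquad Y=\kappa\psi\ .
\label{NY}
\ee
The superfluid density used in \cite{AKCS,GH} vanishes linearly at the critical temperature. By \eqref{NY} this requires $\kappa>0$, so the critical temperature necessarily depends on the counterflow. The susceptibility $\chi=P_{zz}$ equals $\bar\chi=\bar P_{zz}$ in the normal phase and $\bar\chi+\tau_z\otimes\tau_z+\tau\tau_{zz}$ in the superfluid phase. It jumps at the transition.

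We make the following assumptions. The variable $z$ ranges over a compact convex set, and $\xi$ over a bounded interval $[0,\xi_{\max}]$. On this range $\bar P$ and $\tau$ are smooth, $\kappa$ and the components of $z$ and $N$ are positive, and $\chi$ is uniformly positive definite in both phases. The equation of state, including the entrainment, is otherwise arbitrary.

Let the metric be $ds^2=-\alpha^2dt^2+g_{ij}dx^idx^j$. From now on $\nabla$ is the spatial covariant derivative, and $v$ and $w$ are the spatial parts of $u^a$ and $w^a$. We define
\be
W=\sqrt{1+v^2}\ ,\qquad \omega=v\cdot w/W\ ,\qquad J=Yw\ ,
\ee
so that $2\xi=w^2-\omega^2$. A static observer measures the following densities and fluxes:
\be
\begin{aligned}
D&=WN+e_\n Y\omega\ , & F&=Nv+e_\n J\ ,\\
E&=hW^2-P+Y\omega(2\mu W+\omega)\ ,\quad & S&=hWv+\mu(WJ+Y\omega v)+\omega J\ ,\\
p&=\mu v+w\ , & m&=\mu W+\omega\ ,
\end{aligned}
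\label{const}
\ee
\be
\Pi=Pg+h\,v\otimes v+\mu(v\otimes J+J\otimes v)+J\otimes w\ .
\label{stress}
\ee
For an irrotational condensate the equations of motion are
\begin{align}
\partial_tD+\nabla\cdot(\alpha F)&=e_\s\sigma\ ,\label{balD}\\
\partial_tS+\nabla\cdot(\alpha\Pi)+E\nabla\alpha&=0\ ,\label{balS}\\
\partial_tp+\nabla(\alpha m)&=0\ ,\label{balp}
\end{align}
together with energy conservation, $\partial_t(\alpha E)+\nabla\cdot(\alpha^2S)=0$. The entropy production $\sigma$ is non-negative. It vanishes for smooth flows, where the energy equation is redundant. In the normal phase $w$ drops out of \eqref{balD} and \eqref{balS}, which become the Euler equations.

\section{Sound waves with counterflow}

Let us first extend the plane-wave calculation of \cite{AKCS} to a background with counterflow. We take a uniform superfluid state with $\alpha=1$ and $v=0$, and consider longitudinal waves that travel along $w$ with phase velocity $V$. Equations \eqref{balD}--\eqref{balp} give
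\be
\begin{aligned}
V(\delta N+e_\n J\delta v)&=N\delta v+e_\n\delta J\ ,\\
V\left[(h+wJ)\delta v+\delta(\mu J)\right]&=N\cdot\delta z+2\mu J\delta v+w\,\delta J\ ,\\
V(\mu\,\delta v+\delta w)&=e_\n\cdot\delta z+w\,\delta v\ .
\end{aligned}
\label{waves}
\ee
These are five equations for $\delta z$, $\delta v$ and $\delta w$.

Let the state approach a critical state at rest, so that $z\to z_c$ with $\tau(z_c,0)=0$. We rescale as follows, with $\epsilon\to0$ and with $\hat w$ and $\hat Y$ convergent:
\be
w=\epsilon\hat w\ ,\quad Y=\epsilon^2\hat Y\ ,\quad V=\epsilon\hat V\ ,\quad \delta v=\epsilon\,\delta\hat v\ ,\quad \delta w=\delta\hat w/\epsilon\ .
\ee
From \eqref{NY} we have $\delta N=\bar\chi\delta z+\tau_z\delta\tau+O(\epsilon^2)$ and $\delta J=\epsilon\,\delta\hat J+O(\epsilon^3)$, where
\be
\delta\tau=\tau_z\cdot\delta z-\kappa\hat w\,\delta\hat w\ ,\qquad
\delta\hat J=\kappa\hat w\,\delta\tau+\hat Y\delta\hat w\ .
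\ee
After the first line of \eqref{waves} is divided by $\epsilon$, the coefficients converge to those of
\be
\hat V(\bar\chi\delta z+\tau_z\delta\tau)=N\delta\hat v+e_\n\delta\hat J\ ,\qquad
N\cdot\delta z=0\ ,\qquad \hat V\delta\hat w=e_\n\cdot\delta z\ .
\label{limit}
\ee

To solve this system we introduce the inverse susceptibility at constant pressure,
\be
G=\bar\chi^{-1}-\frac{\bar\chi^{-1}N\otimes\bar\chi^{-1}N}{N\cdot\bar\chi^{-1}N}\ ,
\ee
which is non-negative, with kernel spanned by $N$. We also define
\be
\Gamma=1+\tau_z\cdot G\tau_z\ ,\qquad b=e_\n\cdot G\tau_z\ ,\qquad a=e_\n\cdot Ge_\n-b^2/\Gamma\ .
\ee
The Cauchy--Schwarz inequality gives $a\ge e_\n\cdot Ge_\n/\Gamma>0$. For $\hat V\ne0$, put $X=\delta\hat J/\hat V$. The first two equations in \eqref{limit} determine $\delta\hat v$ and give $\delta z=G(e_\n X-\tau_z\delta\tau)$. Hence $\Gamma\delta\tau=bX-\kappa\hat w\,\delta\hat w$, and we are left with
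\be
\left(\hat V-\frac{\kappa b\hat w}{\Gamma}\right)X=\left(\hat Y-\frac{\kappa^2\hat w^2}{\Gamma}\right)\delta\hat w\ ,\qquad
\left(\hat V-\frac{\kappa b\hat w}{\Gamma}\right)\delta\hat w=aX\ .
\ee
For $\hat V\neq0$, the determinant of \eqref{limit} therefore vanishes exactly at
\be
\hat V_\pm=\frac{\kappa b\hat w}{\Gamma}\pm\left[a\left(\hat Y-\frac{\kappa^2\hat w^2}{\Gamma}\right)\right]^{1/2}\ .
\label{speeds}
\ee
By Hurwitz's theorem, each non-zero $\hat V_\pm$ is a limit of rescaled roots of the full determinant. Now take $\epsilon=|w|$ and fix $0<\theta<1$. Any sequence of states that tends to the critical state, and has $0<Y\le\theta\kappa^2w^2/\Gamma$, contains a subsequence along which the roots converge to non-real values \eqref{speeds}. This proves the following.

\medskip
\noindent{\bf Result 1.} {\it Every critical state at rest has a neighbourhood in which all superfluid states with $Y\le\theta\kappa^2w^2/\Gamma$ have complex characteristic speeds. In particular, if a continuous configuration takes a value in this neighbourhood, with $w\ne0$, at a point on the edge of its superfluid region, then the equations fail to be hyperbolic on an open set next to that point.}
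\medskip

As a check, for $w=0$ we obtain $V^2\approx a/\mathcal B^\n$, which is the quenching of second sound found in \cite{AKCS}. For $\Gamma=1$, the threshold $Y=\kappa^2w^2$ corresponds to $1/\sqrt3$ of the counterflow that destroys the condensate, in agreement with \cite{Bardeen,GS}. Beyond the threshold the growth rate is proportional to the wavenumber, so the initial value problem linearised about such a state is ill-posed.

\section{Linear oscillations of a layered core}

Consider a core $\Omega$ that is compact and bounded by a smooth rigid wall. In equilibrium (subscript 0) we have $v=w=0$, and $\alpha z_0$ is constant. We write $T_\infty=\alpha T_0$. It follows that
\be
\alpha\nabla P_0=-h_0\nabla\alpha\ ,\qquad \alpha\nabla N_0=-\chi_0z_0\nabla\alpha\ .
\label{equil}
\ee
The critical surface $\Ical=\{\tau_0=0\}$ separates the superfluid region $\Omega_+$ from the normal region $\Omega_-$. It may have several components. We assume that it does not meet the wall, and that $\nabla\tau_0\ne0$ on it. Then $|\tau_0|$ is comparable to $|y|$, where $y$ is the signed distance from $\Ical$, taken positive in $\Omega_+$. We also assume that the normal component has positive inertia throughout $\Omega$,
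\be
\mu_0^2Y_0<h_0\ .
\label{inertia}
\ee

We describe a state by $\delta=(\delta z,v,w)$, where $\delta z=z-z_0$. Away from $\Ical$, the linear parts of \eqref{const} and \eqref{stress} are
\be
\begin{gathered}
D-N_0\simeq\chi_0\delta z\ ,\qquad F\simeq N_0v+e_\n Y_0w\ ,\qquad E-\rho_0\simeq z_0\cdot\chi_0\delta z\ ,\\
S\simeq h_0v+\mu_0Y_0w\ ,\qquad \Pi-P_0g\simeq(N_0\cdot\delta z)g\ ,\\
p\simeq\mu_0v+w\ ,\qquad m-\mu_0\simeq e_\n\cdot\delta z\ .
\end{gathered}
\label{linparts}
\ee
For a linear solution $\delta_1=(z_1,v_1,w_1)$ we write $P_1=N_0\cdot z_1$, $\mu_1=e_\n\cdot z_1$, $J_1=Y_0w_1$ and $F_1=N_0v_1+e_\n J_1$. Using \eqref{equil}, the equations on either side of $\Ical$ are
\begin{align}
\chi_0\partial_tz_1+\nabla\cdot(\alpha F_1)&=0\ ,\label{l1}\\
\partial_t(h_0v_1+\mu_0J_1)+N_0\cdot\nabla(\alpha z_1)&=0\ ,\label{l2}\\
\partial_t(\mu_0v_1+w_1)+\nabla(\alpha\mu_1)&=0\qquad\mbox{in }\Omega_+\ .\label{l3}
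\end{align}
In $\Omega_-$ we set $w_1=0$. The energy is $\frac12\int\alpha\langle\delta_1,\delta_1\rangle$, where $\langle\cdot,\cdot\rangle$ is the symmetric bilinear form with
\be
\langle\delta,\delta\rangle=\delta z\cdot\chi_0\delta z+h_0v^2+2\mu_0Y_0\,v\cdot w+Y_0w^2\ .
\label{form}
\ee
By \eqref{inertia}, this is comparable to $|\delta z|^2+v^2+\psi_0w^2$.

We call a linear solution {\it regular} if it is smooth up to the boundary in each of $\Omega_\pm$, if $v_1$ and $J_1$ are tangent to the wall, and if
\be
[P_1]=0\ ,\qquad [v_1]=0\qquad\mbox{on }\Ical\ .
\label{junction}
\ee
Brackets denote the value in $\Omega_+$ minus that in $\Omega_-$. The energy flux $\alpha^2(P_1v_1+\mu_1J_1)$ is then continuous, because $J_1$ vanishes on $\Ical$, so the energy is conserved.

Two features of these solutions matter for the nonlinear problem. First, $w_1$ need not vanish on $\Ical$, which is the situation of Result~1. Second, $z_1$ is in general discontinuous. Indeed, the jump of \eqref{l1}, combined with $N_0\cdot[z_1]=0$, gives
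\be
[\partial_tz_1]=-G\left\{e_\n\,\alpha w_1\cdot\nabla Y_0+\tau_z\left(\tau_z\cdot\partial_tz_1+\alpha v_1\cdot\nabla\tau_0\right)\right\}\ ,
\label{jump}
\ee
where the right-hand side is evaluated on the superfluid face.

We also need solutions that merely have finite energy. Give $z_1$ and the pair $(v_1,J_1)$ the Hilbert norms defined by the energy. Let $\mathcal T(v_1,J_1)=\chi_0^{-1}\nabla\cdot(\alpha F_1)$, defined whenever this divergence is in $L^2(\Omega)$ and $F_1$ has no normal component at the wall. This operator is closed and densely defined. Hence
\be
\partial_tz_1=-\mathcal T(v_1,J_1)\ ,\qquad \partial_t(v_1,J_1)=\mathcal T^*z_1
\label{group}
\ee
has a skew-adjoint generator, and defines a unitary group. Testing with smooth fields shows that its orbits solve \eqref{l1}--\eqref{l3}. Moreover, \eqref{l2} holds across $\Ical$ if the force is written as $\nabla(\alpha P_1)-\alpha z_1\cdot\nabla N_0$. On the domain of the generator, $P_1$ and the normal component of $v_1$ therefore have no jump.

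In a spherical star these orbits can be approximated by regular solutions. To see this, take smooth data that contain finitely many multipoles and vanish near $\Ical$ and near the wall. Such data are dense. They lie in the domain of every power of the generator, so all time derivatives of the solution have finite energy.

Consider one multipole in $\Omega_+$, away from the centre. By \eqref{l2}, \eqref{l3} and \eqref{inertia}, the tangential parts of $\partial_tv_1$ and $\partial_tw_1$ are combinations of $P_1$ and $\mu_1$ with smooth coefficients. The triple $k=(n_{\p0},-s_0,0)$ is orthogonal to $N_0$ and $e_\n$, so \eqref{l1} gives
\be
\partial_t(k\cdot\chi_0z_1)=-\alpha v_1^r\,k\cdot\partial_rN_0\ .
\ee
Since $k\cdot\chi_0k>0$, the quantities $P_1$, $\mu_1$ and $k\cdot\chi_0z_1$ determine $z_1$. The four remaining equations express the radial derivative of $Z=(P_1,v_1^r,J_1^r,\mu_1)$ in terms of $Z$, its time derivative, its time integral and the data. All coefficients are smooth up to the boundary, except for a term proportional to $\partial_tJ_1^r/Y_0$ in the equation for $\partial_r\mu_1$.

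Suppose that $Z$ and all its time derivatives belong to the Sobolev space $H^j$ in $r$. This is true for $j=0$. Then $J_1^r\in H^{j+1}$, and it must vanish on $\Ical$ because $\int J_1^2/Y_0$ is finite. Hardy's inequality gives $J_1^r/Y_0\in H^j$, and the same holds for its time derivatives. Hence $Z\in H^{j+1}$. By induction, $Z$ and $w_1$ are smooth up to the boundary.

In $\Omega_-$ we argue in the same way, with $Z=(P_1,v_1^r)$ and two triples orthogonal to $N_0$. No singular term appears there. Near the centre the system is symmetric hyperbolic with smooth coefficients, so smoothness propagates. Finally, the tangential part of \eqref{l2} and $[P_1]=0$ show that the tangential velocity remains continuous. The solution is thus regular.

The argument also covers a mode of given multipole and non-zero frequency. Time integration is then division by a constant, and the equations for $P_1$ and $\mu_1$ are elliptic near the centre, where $\nabla N_0$ is small. In summary, {\it in a spherical star these modes are regular, and every solution of \eqref{group} is a limit of regular solutions in the energy norm, uniformly in time.}

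\section{The energy of a nonlinear perturbation}

The energy does not control the counterflow once the condensate has been destroyed. We therefore measure the difference between two states at a given point by
\be
d(\delta,\delta')^2=|\delta z-\delta z'|^2+|v-v'|^2+\min\left\{\psi_0|w-w'|^2,\ \psi_0^2\right\}\ .
\label{dist}
\ee
The cap in the last term is of the order of the condensation energy. The function $d$ obeys the triangle inequality, and we write $q=d(\delta,0)$. We keep $v$ in a fixed bounded set, so that $\xi$ is comparable to $w^2$. Positive constants that depend only on the equation of state, the background and the range of states are denoted by $c$ and $C$.

Since $\kappa>0$, we have
\be
\tau_0-C|\delta z|-Cw^2\le\tau\le\tau_0+C|\delta z|-cw^2\ .
\label{taub}
\ee
It follows that $|\psi-\psi_0|\le C|\delta z|+C\min\{w^2,\psi_0\}$. If $\psi>0$, then both $\psi$ and $cw^2$ are at most $\psi_0+C|\delta z|$. Treating the cases $|\delta z|\le\psi_0$ and $|\delta z|>\psi_0$ separately, we find
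\be
|\psi-\psi_0|\le Cq\ ,\qquad \psi w^2\le Cq^2\ ,\qquad |J|\le C\psi^{1/2}q\ .
\ee
We also have $\psi_0|w|\le Cq$, and \eqref{NY} gives $|N-N_0|\le Cq$. Inserting these bounds in \eqref{const} and \eqref{stress} leads to
\be
|D-N_0|+|F|+|E-\rho_0|+|S|+|\Pi-P_0g|+|m-\mu_0|+\psi_0|p|\le Cq\ ,
\label{crude}
\ee
\be
|F-N_0v-e_\n J|\le Cq^2\ .
\label{Fb}
\ee
At a point of $\Omega_-$, the state can be superfluid only if $\psi+|\tau_0|\le C|\delta z|$. In that case $|J|\le Cq^{3/2}$ and $|\tau_0|\le Cq$. Thus, for all states,
\be
|J|\le C|\tau_0|^{-1/2}q^2\qquad\mbox{in }\Omega_-\ .
\label{Jb}
\ee

Next consider the available energy $\Ecal=E-z_0\cdot D+P_0$. Its second variation is the basis of the usual stability analysis \cite{Gav22,GS}, but we need it for finite perturbations that may change the phase. From \eqref{const} we have exactly
\be
\Ecal=\Ucal+\Vcal+(W-1)(hW+\delta z\cdot N)+Y\omega(2\mu W-\mu_0+\omega)\ ,
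\label{exergy}
\ee
where, with $\psi'=\psi(z_0,\xi)$,
\be
\Ucal=P(z_0,\xi)-P(z,\xi)+N\cdot\delta z\ ,\qquad \Vcal=\tfrac12\left(\psi_0^2-\psi'^2\right)\ .
\ee
The pressure is uniformly convex in $z$, with a Lipschitz gradient, so $\Ucal$ is comparable to $|\delta z|^2$. Since $\psi_0-\psi'$ is comparable to $\min\{w^2,\psi_0\}$, the term $\Vcal$ is comparable to the last term in $q^2$. Together with $|Y\omega|\le|J||v|$, this gives $\Ecal\le Cq^2$.

For a lower bound, suppose first that $|\delta z|$, $|v|$ and $|w|$ are all below a small number $\eta_1$. Then
\be
\Vcal\ge\psi'(\psi_0-\psi')\ge\tfrac12(1-C\eta_1)\kappa_0\psi'w^2\ .
\ee
Because $|\psi-\psi'|\le C|\delta z|$, the last term in \eqref{exergy} is at most $(1+C\eta_1)\mu_0\kappa_0\psi'|v||w|+C\eta_1|\delta z||v|$ in magnitude. With $\vartheta^2=\max(\mu_0^2Y_0/h_0)<1$, and using $\kappa_0\psi'\le Y_0$, we have
\be
\mu_0\kappa_0\psi'|v||w|\le\tfrac12\vartheta\left(h_0v^2+\kappa_0\psi'w^2\right)\ .
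\ee
Hence $\Ecal\ge cq^2$ when $\eta_1$ is small enough.

Now fix $\eta_1$, and suppose that $|w|\ge\eta_1$ while $|\delta z|+|v|\le\eta$, with $\eta$ much smaller still. If $\psi_0\le c\eta_1^2$, then \eqref{taub} gives $\psi=0$ and the last term in \eqref{exergy} is absent. Otherwise $\Vcal$ is bounded below by a positive constant, while that term is $O(\eta)$. We conclude that
\be
cq^2\le\Ecal\le Cq^2
\label{coercive}
\ee
whenever $|\delta z|+|v|\le\eta$. No smallness of the counterflow is needed, so the non-hyperbolic states of Section~III are included.

We can now say which nonlinear evolutions we consider. In view of Result~1, we allow for dissipation and for additional physics in the unstable layer. An evolution on $0\le t\le t_*$ is {\it admissible} if it has the following properties.
\begin{enumerate}
\item[(a)] The state is measurable. It lies, initially and later, in a fixed bounded set on which \eqref{coercive} holds. The set $|\delta z|+|v|\le\eta$, $\xi\le\xi_{\max}$ is one such choice.
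\item[(b)] Equations \eqref{balD}--\eqref{balp} hold weakly, with $F$, $\Pi$ and $m$ replaced by $F+F'$, $\Pi+\Pi'$ and $m+m'$, and with a force $f$ on the right of \eqref{balp}. This means that they hold after integration by parts over $[0,t]\times\Omega$, for almost every $t$, against Lipschitz test fields. The test vectors are tangent to the wall and there are no wall terms, so the wall is impermeable and exerts no tangential stress.
\item[(c)] The entropy production $\sigma$ is a finite non-negative measure, whose total up to time $t$ we call $\Sigma(t)$. The energy $\int\alpha E$ does not exceed its initial value.
\item[(d)] The dissipative fluxes obey
\be
\int_0^t\|F'\|^2dt\le\ld\Sigma(t)\ ,\qquad \int_0^t\left(\|\Pi'\|^2+\|m'\|^2\right)dt\le\lv\Sigma(t)\ .
\label{diss}
\ee
\item[(e)] For fixed positive $C_f$ and $c_f$, we have $|f|\le C_f$, and $f=0$ wherever $w^2<c_f\psi$.
\end{enumerate}

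Bounded entropy solutions of the ideal model form the special case $F'=\Pi'=m'=f=0$ and $\ld=\lv=0$. Condition (d) is what linear transport laws give, since their entropy production is a squared flux divided by a transport coefficient. Thus $\ld$ measures heat conduction and diffusion, while $\lv$ measures the viscosities. The force $f$ may represent phase slips or vortex creation, which is why we do not impose $\nabla\times p=0$. It is arbitrary wherever the matter is normal or the counterflow exceeds a fixed fraction of its critical value.

From here on $c$ and $C$ may depend on $c_f$ and $C_f$. Where $f\ne0$ we have $\psi^2\le\psi w^2/c_f\le Cq^2$, and therefore
\be
\psi_0|f|\le Cq\ .
\label{fb}
\ee
Finally, testing \eqref{balD} with the constant $\alpha z_0$ and using (c), we obtain
\be
\int\alpha\Ecal(t)+T_\infty\Sigma(t)\le\int\alpha\Ecal(0)\ .
\label{lyap}
\ee

\section{Comparing the nonlinear and linear dynamics}

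Fix a regular linear solution $\delta_1$ and an amplitude $0<A<1$. Given an admissible evolution $\delta$, we want to estimate
\be
\Delta=d(\delta,A\delta_1)\ .
\ee
Let $K\ge1$ bound $\delta_1$ and its first derivatives on either side of $\Ical$ for $t\le t_*$. We use two large numbers, $M\gg K$ and $L\gg M$, to be fixed in that order. The constants $c$ and $C$ do not depend on $K$, $M$, $L$ or $t_*$. Constants that may depend on these are called $C_*$. No constant depends on $A$, $\ld$ or $\lv$.

We define the transition layer by
\be
\Lambda=\{|y|\le2\ell\}\ ,\qquad \ell=L\left(A^\beta+\ld^{1/2}\right)\ ,
\ee
and take $A$ and $\ld$ small after $L$ has been fixed. The layer has volume at most $C\ell$, and $|\tau_0|\ge c\ell\ge cLA$ outside it. In general we choose $\beta=2/3$. We choose $\beta=1$ if the condensate is {\it confined}, by which we mean that $\psi=0$ wherever $y<-L_0A$, for some fixed $L_0$. In that case we also require $L\ge L_0$. By \eqref{taub}, confinement is automatic if $\delta z=O(A)$ uniformly in $\Omega_-$.

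The linear solution cannot be used directly as a test field, because of the jump \eqref{jump}. We spread the jump over a region that lies well inside the normal phase. Extend $[z_1]$ off $\Ical$ so that it is constant along the normals, and set
\be
\tilde z=z_1+\phi(y)[z_1]\ .
\ee
Here $\phi=1$ for $-\ell<y<0$, $\phi=2+y/\ell$ on the ramp $-2\ell<y<-\ell$, and $\phi=0$ elsewhere. The field $\tilde z$ is Lipschitz. Both it and its first derivatives are bounded by $CK$, apart from the contribution $\ell^{-1}[z_1]\nabla y$ to its gradient on the ramp. The fields $v_1$ and $J_1$ are already Lipschitz, and $|J_1|+|\partial_tJ_1|\le CK\psi_0$.

Now define the relative energy density
\be
\Hcal=\Ecal-A\Xcal+\tfrac12A^2\langle\delta_1,\delta_1\rangle\ ,\qquad
\Xcal=\tilde z\cdot(D-N_0)+v_1\cdot S+J_1\cdot p\ .
\ee
We test \eqref{balD}, \eqref{balS} and \eqref{balp} with $\alpha\tilde z$, $\alpha v_1$ and $\alpha J_1$, respectively, and subtract the same identities for the equilibrium. This gives
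\begin{multline}
\int\alpha\Xcal\,\bigg|_0^t=\int_0^t\!\!\int\alpha\left(\Rcal+J_1\cdot f\right)+\int_0^t\!\!\int\alpha\,(e_\s\cdot\tilde z)\,\sigma\\
+\int_0^t\!\!\int\alpha\left\{F'\cdot\nabla(\alpha\tilde z)+\Pi':\nabla(\alpha v_1)+m'\,\nabla\cdot(\alpha J_1)\right\}\ ,
\label{cross}
\end{multline}
where
\begin{multline}
\Rcal=\partial_t\tilde z\cdot(D-N_0)+\partial_tv_1\cdot S+\partial_tJ_1\cdot p+F\cdot\nabla(\alpha\tilde z)\\
+(\Pi-P_0g):\nabla(\alpha v_1)-(E-\rho_0)\,v_1\cdot\nabla\alpha+(m-\mu_0)\nabla\cdot(\alpha J_1)\ .
\label{R}
\end{multline}
The term containing $\sigma$ is at most $CK\Sigma$ in magnitude. Since $\|\nabla(\alpha\tilde z)\|^2\le CK^2/\ell$, condition \eqref{diss} bounds the second line of \eqref{cross} by $C_*(\ld/\ell+\lv)^{1/2}\Sigma^{1/2}$. We combine \eqref{cross} with \eqref{lyap} and the conservation of the linear energy. For small $A$, Young's inequality then yields
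\be
\int\alpha\Hcal(t)+\tfrac12T_\infty\Sigma(t)\le\int\alpha\Hcal(0)+C\int_0^t\!\!\int Q+C_*A^2\left(\frac{\ld}{\ell}+\lv\right)\ ,
\label{Hineq}
\ee
with $Q=A|\Rcal|+A|J_1\cdot f|$. It remains to estimate $\Hcal$ and $Q$ point by point. For this we need two properties of $\Rcal$.

The first is that, outside the layer, $\Rcal$ has no part that is linear in $\delta$. To check this, insert \eqref{linparts} and $\tilde z=z_1$ in \eqref{R}. By \eqref{l1}--\eqref{l3}, the first three terms add up to
\be
\langle\partial_t\delta_1,\delta\rangle=-\delta z\cdot\nabla\cdot(\alpha F_1)-(N_0v+e_\n Y_0w)\cdot\nabla(\alpha z_1)\ .
\ee
The fourth term cancels the second piece. By \eqref{equil}, the last three terms add up to
\be
\delta z\cdot\left\{N_0\nabla\cdot(\alpha v_1)+\alpha v_1\cdot\nabla N_0+e_\n\nabla\cdot(\alpha J_1)\right\}=\delta z\cdot\nabla\cdot(\alpha F_1)\ ,
\ee
which cancels the first piece.

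The second property concerns the large gradient on the ramp. Since $[P_1]=0$ and $N_0$ is Lipschitz, we have $|N_0\cdot[z_1]|\le CK\ell$ there. From \eqref{Fb},
\be
\frac{A}{\ell}\,\big|F\cdot[z_1]\big|\le CK\left(Aq+\frac A\ell q^2+\frac A\ell|J|\right)\ .
\ee
If the condensate is confined, then $J=0$ on the ramp. Otherwise we use \eqref{Jb} with $|\tau_0|\ge c\ell$, which gives $A|J|/\ell\le CA\ell^{-3/2}q^2\le Cq^2/L$. This is the step that requires $\beta=2/3$. All other terms in $Q$ are covered by \eqref{crude} and \eqref{fb}. In both cases we therefore have, at every point,
\be
Q\le CKAq+C\frac KLq^2\ ,\qquad |\Xcal|\le CKq\ .
\label{Qb}
\ee
The triangle inequality also gives $|q-\Delta|\le CKA$. We now distinguish three kinds of points.

{\it (i) Points where $\Delta>MA$.} Here $\Delta/2\le q\le2\Delta$, and \eqref{Qb} gives $|\Hcal-\Ecal|\le C(K/M)\Delta^2$. For large $M/K$ we conclude from \eqref{coercive} that
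\be
c\Delta^2\le\Hcal\le C\Delta^2\ ,\qquad Q\le C\frac KM\Delta^2\ .
\ee

{\it (ii) Points in the layer where $\Delta\le MA$.} Here $q\le2MA$, so that
\be
\Delta^2+|\Hcal|+Q\le C_*A^2\ .
\ee

{\it (iii) Points outside the layer where $\Delta\le MA$.} Here $|\delta z|+|v|\le CMA$, while $|\tau_0|\ge cLA$. In $\Omega_-$ the state is then normal, by \eqref{taub}. As $J_1=0$ there, neither $\Hcal$ nor $Q$ depends on $w$ or $f$, and we put $|\delta|^2=|\delta z|^2+v^2$.

In $\Omega_+$ we put $|\delta|^2=|\delta z|^2+v^2+w^2$. Since $\psi_0\ge cLA>\Delta$, the minimum in \eqref{dist} is attained by its first argument, and $|w-Aw_1|^2\le\Delta^2/\psi_0$. On both sides we thus have
\be
|\delta|^2\le CM^2A^2+\frac{C\Delta^2}{LA}\ ,\qquad |\delta z|+|\delta|^2\le CMA\ .
\label{small}
\ee
In $\Omega_+$, it follows from \eqref{taub} and $L\gg M$ that $\tau\ge\tau_0/2$ and $w^2<c_f\psi$. The state is therefore superfluid, and $f=0$.

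At these points the state is in the same phase as the background. We may apply Taylor's theorem to the smooth pressure of that phase, $\bar P$ or $\bar P+\tau^2/2$, with uniform constants. By the first property of $\Rcal$,
\be
|\Rcal|+\big|\Xcal-\langle\delta_1,\delta\rangle\big|\le CK|\delta|^2\ .
\ee
The expansion of \eqref{exergy} starts with $\frac12\langle\delta,\delta\rangle$. Since $\Ecal$ is even under $(v,w)\to(-v,-w)$, every cubic term contains a factor $\delta z$. Hence
\be
\left|\Ecal-\tfrac12\langle\delta,\delta\rangle\right|\le C\left(|\delta z|+|\delta|^2\right)|\delta|^2\ .
\ee
Combining these bounds with \eqref{small}, we obtain
\be
Q+\left|\Hcal-\tfrac12\langle\delta-A\delta_1,\delta-A\delta_1\rangle\right|\le CMA|\delta|^2\le C_*A^3+C\frac ML\Delta^2\ .
\ee
The quadratic form on the left is comparable to $\Delta^2$ at these points.

Collecting the three cases and integrating over $\Omega$, we have
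\be
c\|\Delta\|^2-C_*A^2\ell\le\int\alpha\Hcal\le C\|\Delta\|^2+C_*A^2\ell\ ,
\ee
\be
\int Q\le C\left(\frac KM+\frac ML\right)\|\Delta\|^2+C_*A^2\ell\ .
\ee
The same division into cases controls the densities and the relative flux. We use $|N-N_0|+|J|\le Cq$ in (i) and (ii), and Taylor's theorem with \eqref{small} in (iii). The result is
\be
\|N-N_0-A\chi_0z_1\|^2+\|J-AJ_1\|^2\le C\|\Delta\|^2+C_*A^2\ell\ .
\label{dens}
\ee

Inequality \eqref{Hineq} now becomes
\begin{multline}
c\|\Delta(t)\|^2+\tfrac12T_\infty\Sigma(t)\le C\|\Delta(0)\|^2+Ct_*\left(\frac KM+\frac ML\right)\sup_{t\le t_*}\|\Delta\|^2\\
+C_*A^2\left(\ell+\frac{\ld}{\ell}+\lv\right)\ .
\end{multline}
Suprema in time are essential suprema, and this one is finite by (a). We choose first $M$ and then $L$ so large that its coefficient is less than $c/2$. It can then be absorbed on the left. Since $\ld/\ell\le\ld^{1/2}$, we arrive at our main result.

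\medskip
\noindent{\bf Result 2.} {\it Let the equation of state be as in Section~II and the equilibrium as in Section~IV. Let $\delta_1$ be a regular linear solution on $[0,t_*]$. For all sufficiently small $A$ and $\ld$, every admissible evolution satisfies
\be
\sup_{t\le t_*}\left\{\|\Delta(t)\|^2+\Sigma(t)\right\}\le C\|\Delta(0)\|^2+C_*A^2\left(A^\beta+\ld^{1/2}+\lv\right)\ ,
\label{main}
\ee
with $\beta=2/3$. If the condensate is confined, this holds with $\beta=1$ and with $C_*$ depending also on $L_0$. The left-hand side of \eqref{dens} obeys the same bound. The constant $C$ is independent of $\delta_1$ and $t_*$.}

\section{Insights into the transition layer}

Consider first the ideal model, with initial data such that $\|\Delta(0)\|=O(A^{3/2})$. By Result~2, the potentials, densities, normal velocity and relative flux all agree with the linear prediction to within $O(A^{4/3})$ in $L^2$. For a confined condensate they agree to within $O(A^{3/2})$. The relative neutron velocity is $J/n_\n$, and $J_1$ vanishes on $\Ical$ and throughout $\Omega_-$. The locking of the neutrons found in \cite{AKCS} thus holds, to this accuracy, for the nonlinear motion of a stratified core.

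For a smooth equation of state one would expect an error of order $A^2$. This is impossible here. Suppose that, at a given time, $\tau_z\cdot z_1<0$ somewhere on the superfluid face of $\Ical$. For a mode this happens during every cycle, unless $\tau_z\cdot z_1$ vanishes identically on that face. Choose $\gamma>0$ and a neighbourhood in $\Omega_+$ on which $\tau_z\cdot z_1\le-2\gamma$. The part of this neighbourhood where $0<\tau_0<\gamma A$ has volume of order $A$. There the linear prediction for the densities is
\be
N_0+A\chi_0z_1=\bar P_z(z_0)+A\bar\chi z_1+(\tau_0+A\tau_z\cdot z_1)\,\tau_z+O(A^2)\ ,
\label{pred}
\ee
with $\tau_0+A\tau_z\cdot z_1\le-\gamma A$.

Suppose that $|\delta z-Az_1|\le\epsilon A$ at such a point, with $\epsilon$ small and fixed. Then $\tau(z,\xi)\le\tau(z,0)<0$, so the matter is normal whatever the counterflow. Hence $N=\bar P_z(z_0)+A\bar\chi z_1+O(\epsilon A+A^2)$. This differs from \eqref{pred} by at least $\gamma A|\tau_z|/2$, and $\tau_z\ne0$ because $\nabla\tau_0\ne0$. At each point of the region, either the potentials or the densities are therefore in error by a fixed multiple of $A$. For small $A$ and {\it any} configuration,
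\be
\|\delta z-Az_1\|+\|N-N_0-A\chi_0z_1\|\ge c_*A^{3/2}\ ,
\label{lower}
\ee
with $c_*>0$. The rate for a confined condensate is optimal.

Next we remove the assumption that the linear solution is regular. In a spherical star, let $\delta_1$ be any solution of \eqref{group}. By Section~IV there is a regular solution $\delta_1'$ that stays within $\epsilon$ of it in the energy norm. This implies $\|d(A\delta_1,A\delta_1')\|\le C\epsilon A$ at all times. Consider admissible evolutions with $\|\Delta(0)\|=o(A)$, and let $A$, $\ld$ and $\lv$ tend to zero. Applying \eqref{main} to $\delta_1'$ and using the triangle inequality, we find
\be
\limsup\ A^{-2}\sup_{t\le t_*}\left\{\|\Delta(t)\|^2+\Sigma(t)\right\}\le C\epsilon^2\ .
\ee
Because $C$ does not depend on $\delta_1'$, we may let $\epsilon\to0$.

\medskip
\noindent{\bf Result 3.} {\it In a spherical star, let $\delta_1$ be any finite energy solution of \eqref{group}. Let $A$, $\ld$ and $\lv$ tend to zero, at arbitrary relative rates, along a family of admissible evolutions with $\|\Delta(0)\|=o(A)$. Then $\|\Delta\|=o(A)$ and $\Sigma=o(A^2)$, uniformly on $[0,t_*]$.}
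\medskip

The small amplitude limit is thus unique. It is governed by \eqref{group}, and so by the junction conditions \eqref{junction} with $J_1=0$ on $\Ical$. For radial motion these agree with the conditions adopted in \cite{GA,KG}. Whatever happens in the unstable layer cannot change them, as long as conditions (a)--(e) are respected.

Finally, let us return to the comparison with the crust-core interface. The energy of the oscillation is of order $A^2$, and the heat released is $T_\infty\Sigma$. For a regular oscillation with $\|\Delta(0)\|=O(A^{4/3})$, the fraction of the energy dissipated over a fixed number of periods is at most
\be
C_*\left(A^{2/3}+\ld^{1/2}+\lv\right)\ .
\ee
The first term shows that the destruction and re-formation of the condensate cause no damping that survives as $A\to0$. The viscous term is linear in $\lv$, as it is for damping in the bulk, whereas an Ekman layer would contribute $\lv^{1/2}$ \cite{BU}. The reason is that the velocity is continuous at the critical surface. The bound leaves room for a square root only in the case of heat conduction and diffusion, which act on the jump \eqref{jump} in the temperature and the chemical potentials.

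\section{Summary and remaining issues}

We have extended the analysis of the normal to superfluid transition in the minimal model of \cite{AKCS} from linear waves in uniform matter to nonlinear motion of a stratified core in curved spacetime. The ideal equations lose hyperbolicity next to a critical surface with counterflow. Even so, the conservation laws and the second law force every admissible evolution to follow the linear theory at small amplitude. They also select the junction conditions and limit the damping due to the transition layer.

Several questions remain open. We have assumed, and not proved, that admissible evolutions exist and remain in a bounded set of states. The same assumption is made in the classical relative entropy theory \cite{Dafermos,DiPerna}. Without confinement, we do not know where between $4/3$ and $3/2$ the optimal exponent lies. We have not evaluated the constants, and the example of \cite{GK} suggests that the layer may already be thick at relative displacements of a few times $10^{-4}$. Our bound on the damping also requires transport coefficients that stay bounded near the transition. Rotation, metric perturbations, an elastic crust and the proton pairing transition have all been left out. Of these, rotation would have to be included before the estimate can be applied to the r-mode instability.

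\begin{thebibliography}{99}

\bibitem{AKCS} N. Andersson, C. Kr\"uger, G.L. Comer and L. Samuelsson, Class. Quantum Grav. {\bf 30}, 235025 (2013), arXiv:1212.3987.

\bibitem{livrev} N. Andersson and G.L. Comer, Living Rev. Relativity {\bf 10}, 1 (2007).

\bibitem{BU} L. Bildsten and G. Ushomirsky, Astrophys. J. {\bf 529}, L33 (2000).

\bibitem{GA} M.E. Gusakov and N. Andersson, Mon. Not. R. Astron. Soc. {\bf 372}, 1776 (2006).

\bibitem{KG} E.M. Kantor and M.E. Gusakov, Phys. Rev. D {\bf 83}, 103008 (2011).

\bibitem{CG} A.I. Chugunov and M.E. Gusakov, Mon. Not. R. Astron. Soc. {\bf 418}, L54 (2011).

\bibitem{GKGC} L. Gualtieri, E.M. Kantor, M.E. Gusakov and A.I. Chugunov, Phys. Rev. D {\bf 90}, 024010 (2014).

\bibitem{GK} M.E. Gusakov and E.M. Kantor, {\it Velocity-dependent energy gaps and dynamics of superfluid neutron stars}, arXiv:1206.6580.

\bibitem{Leinson} L.B. Leinson, {\it Nonlinear approach to the entrainment matrix of superfluid nucleon mixture at zero temperature}, arXiv:1706.01272.

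\bibitem{Gav22} L. Gavassino, {\it Stability and causality of Carter's multifluid theory}, arXiv:2202.06760.

\bibitem{FMG} Y. Feng, E.R. Most and L. Gavassino, {\it Nonlinearly causal general-relativistic superfluid hydrodynamics: simulating vortex dynamics in neutron-star interiors}, arXiv:2611.26547.

\bibitem{GS} L. Gavassino and A. Soloviev, {\it Relativistic superfluid profiles near critical surfaces}, arXiv:2512.16797.

\bibitem{Bardeen} J. Bardeen, Rev. Mod. Phys. {\bf 34}, 667 (1962).

\bibitem{Schmitt} A. Schmitt, {\it Superfluid two-stream instability in a microscopic model}, arXiv:1312.5993.

\bibitem{Arean} D. Are\'an, B. Gout\'eraux, E. Mefford and F. Sottovia, JHEP {\bf 05} (2024) 272, arXiv:2312.08243.

\bibitem{Dafermos} C.M. Dafermos, Arch. Rational Mech. Anal. {\bf 70}, 167 (1979).

\bibitem{DiPerna} R.J. DiPerna, Indiana Univ. Math. J. {\bf 28}, 137 (1979).

\bibitem{BGL} C. Bardos, F. Golse and C.D. Levermore, Arch. Rational Mech. Anal. {\bf 153}, 177 (2000).

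\bibitem{FN} E. Feireisl and A. Novotn\'y, {\it Singular Limits in Thermodynamics of Viscous Fluids} (Birkh\"auser, Basel, 2009).

\bibitem{BF} G. Bruell and E. Feireisl, {\it On a singular limit for stratified compressible fluids}, arXiv:1802.10340.

\bibitem{Son} D.T. Son, Int. J. Mod. Phys. A {\bf 16S1C}, 1284 (2001).

\bibitem{GH} M.E. Gusakov and P. Haensel, Nucl. Phys. A {\bf 761}, 333 (2005).

\end{thebibliography}

\end{document}
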